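\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\Cb{\mathbb C}\def\Rb{\mathbb R}\def\Zb{\mathbb Z}\def\Tb{\mathbb T}
\def\cA{\mathcal A}\def\cV{\mathcal V}\def\cR{\mathcal R}\def\cS{\mathcal S}
\def\cT{\mathcal T}\def\cF{\mathcal F}\def\bc{\mathbf c}
\def\vt{\vartheta}\def\eps{\epsilon}
\def\ch{\mathrm{ch}}\def\Str{\mathrm{Str}}\def\calg{C_{\mathrm{alg}}}

\begin{document}

\title[Elliptic noncommutative spheres]{Elliptic noncommutative spheres of dimension $4d-1$:\\ structure, ramified covering and Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the eight-vertex model solves the $K$-theoretic equations of Connes and Landi in every dimension $4d-1$. The defining unitary is given by a closed formula depending on $2d+1$ real parameters. For $d=1$ one recovers the elliptic $3$-spheres of Connes and Dubois-Violette. We construct a ramified covering of each sphere by a noncommutative nilmanifold of the same dimension and prove that, for generic parameters, the corresponding morphism of algebras is injective. We compute its Jacobian: the volume form is carried to a constant multiple of $dR_1\wedge\dots\wedge dR_{2d-1}$, where the $R_a$ are ratios of central quadratic forms. The proof is an argument of symmetry, and for $d=1$ it explains a formula which had been checked by computer. Finally we prove that the enveloping $C^*$-algebras converge, in the classical limit, to the algebra of continuous functions on the whole sphere.
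\end{abstract}

\maketitle

\section{Introduction}

This paper constructs noncommutative spheres of elliptic type in all dimensions $4d-1$ and describes their structure.

Following \cite{CL,CDV1}, a spherical manifold of dimension $2m+1$ is given by an involutive algebra generated by the entries of a unitary $U$ of size $2^m$. One requires that the tensors with $2k+2$ factors
\begin{equation}\label{ch}
\ch_{k+\frac12}(U)=U^{i_0}_{i_1}\otimes U^{*i_1}_{i_2}\otimes\dots\otimes U^{*i_{2k+1}}_{i_0}
-U^{*i_0}_{i_1}\otimes U^{i_1}_{i_2}\otimes\dots\otimes U^{i_{2k+1}}_{i_0}
\end{equation}
vanish for $k<m$. The top component is then a Hochschild cycle, the volume form, which should be nonzero.

Connes and Dubois-Violette solved these equations for $m=1$ and found the Sklyanin algebra. In \cite{CDV2} they covered the generic $3$-sphere by a noncommutative nilmanifold and obtained a remarkably simple formula for the Jacobian. Their proof rests on a computer check of $q$-expansions. They left open the general computation of the Jacobian and the case of spheres of higher dimension. We address both questions, with the following results.

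\begin{itemize}
\item \emph{The equations.} The monodromy matrix of the eight-vertex model with $d$ sites gives an explicit solution $S^{4d-1}_\eta$ of the spherical equations, for every value of the deformation parameter $0\le\eta<\frac12$ (Theorem \ref{sphere}).
\item \emph{The covering.} The algebra of $S^{4d-1}_\eta$ maps to that of a closed noncommutative nilmanifold of dimension $4d-1$. The morphism is injective for all but countably many $\eta$ (Theorem \ref{cover}).
\item \emph{The Jacobian.} The image of the volume form is a constant multiple of $dR_1\wedge\dots\wedge dR_{2d-1}$, where the $R_a$ are ratios of central quadratic forms. The constant is nonzero outside a discrete set of $\eta$ (Theorem \ref{vol}).
\item \emph{The $C^*$-algebra.} As $\eta\to0$ the universal $C^*$-norm converges to the sup norm on the whole sphere $S^{4d-1}$ (Theorem \ref{limit}).
\end{itemize}

The solutions of higher dimension known to us are the $\theta$-deformations and suspensions of \cite{CL,CDV1}, and the spheres attached to constant involutive $R$-matrices in \cite{DL,DHL}. None of them involves an elliptic curve beyond the one coming from dimension $3$.

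In section \ref{algebras} we introduce the quadratic algebras of $\Rb^{4d}_\eta$. As complex algebras they are Cherednik's generalized Sklyanin algebras \cite{Ch}. They are the algebras of type $Q_{4d,2d-1}$ in the family of Feigin and Odesskii \cite{FO}, whose generic regularity is proved in \cite{CKS}. We do not use this identification. In section \ref{tori} we map them to noncommutative tori by products of Sklyanin's difference operators \cite{S2}, written in the factorized form of \cite{KZ}.

Section \ref{spheres} contains the construction of $U$. The Yang--Baxter equation makes a cube of unitary maps commute, and $U$ is the odd part of the associated Koszul complex. The lower components of the Chern character vanish because the coefficients of $U$ generate a deformed Clifford algebra. The link between a noncommutative quadric and such an algebra is familiar from \cite{SV}. The covering is constructed in section \ref{covering}.

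The Jacobian is computed in section \ref{jacobian}. It depends on the $2d$ zeros of the quantum determinant, and we show that it is invariant under an affine Weyl group acting on these zeros. This forces the formula. One of the reflections is realized by the permutation of parameters which Derkachov and Spiridonov \cite{DS} implement with the elliptic gamma function. Section \ref{cstar} treats the classical limit of the $C^*$-algebra, in the spirit of \cite{Ri}. There the discrete series is needed as well. The theta relations used in the text are collected in an appendix.

We do not evaluate the constant in the Jacobian, and we do not claim that these are the only solutions in their dimension.

\section{The algebras of $\Rb^{4d}_\eta$}\label{algebras}

We fix $d\ge1$ and $\tau\in i\Rb_{>0}$, and put $n=4d$ and $\Lambda=\Zb+\tau\Zb$. The functions $\vt_1,\dots,\vt_4$ are those of \cite{CDV2}, the $\sigma_k$ are the Pauli matrices, and $\sigma_0=1$. The parameter $\eta$ is real, with $|\eta|<\frac12$.

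\subsection{Baxter's matrix}

For a $2\times2$ matrix $X$ with entries in an algebra we let $X^\natural=\sigma_2X^t\sigma_2$. This operation reverses the product of two matrices whose entries commute. Let $\Pi$ be the projection of $\Cb^2\otimes\Cb^2$ onto the antisymmetric tensors. With the usual notation for tensor legs,
\begin{equation}\label{Pi}
\Pi X_1=\Pi X_2^\natural,\qquad X_1\Pi=X_2^\natural\Pi .
\end{equation}
Baxter's matrix is
$$
R(u)=\sum_{\mu=0}^3\frac{\vt_1(\eta)}{\vt_{\mu+1}(\eta)}\,\vt_{\mu+1}(u+\eta)\,\sigma_\mu\otimes\sigma_\mu .
$$
It is analytic in $\eta$, and for $\eta=0$ it is the scalar $\vt_1(u)$. By \cite{B} it satisfies
\begin{gather}
R_{12}(u-v)R_{13}(u)R_{23}(v)=R_{23}(v)R_{13}(u)R_{12}(u-v),\label{YB}\\
R(u)R(-u)=\rho(u):=\Big(\frac{2\vt_1(\eta)}{\vt_1(2\eta)}\Big)^2\vt_1(2\eta+u)\,\vt_1(2\eta-u).\label{unit}
\end{gather}
One reads from the definition that $R_{21}=R_{12}$, that $R$ commutes with each $\sigma_\mu\otimes\sigma_\mu$, and that
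\begin{equation}\label{cross}
R(u)^*=R(\bar u),\qquad R(u-2\eta)^{\natural_1}=-R(-u),\qquad R(-2\eta)=-4\vt_1(\eta)\,\Pi .
\end{equation}
Hence $\rho(u)^{-1/2}R(u)$ is unitary for $u\in i\Rb\setminus\tau\Zb$.

\subsection{The quadratic algebra}

Let $\Theta_k(c)$ be the space of entire functions $F:\Cb\to M_2(\Cb)$ such that
$$
F(u+1)=(-1)^k\sigma_1F(u)\sigma_1,\qquad
F(u+\tau)=(-1)^ke^{-\pi ik\tau-2\pi i(ku-c)}\sigma_3F(u)\sigma_3 .
$$
The four Pauli components of $F$ are theta functions of order $k$, and the zeros of each add up to $c$ modulo $\frac12\Lambda$. Thus $\Theta_k(c)$ has dimension $4k$. The $\vt_{\mu+1}(u-c)\sigma_\mu$ form a basis of $\Theta_1(c)$, and $\Theta_k(c)\Theta_l(c')\subset\Theta_{k+l}(c+c')$.

For imaginary $c$ we call $F$ \emph{real} if $F(u)=\sigma_2\overline{F(-\bar u)}\sigma_2$. This defines a real form of $\Theta_k(c)$, compatible with products. On the imaginary axis a real $F$ takes its values in the quaternions.

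Put $\Theta=\Theta_d(0)$ and $\cV=\Theta^*$. Let $L(u)\in M_2(\Cb)\otimes\cV$ be the tautological function. The real form of $\Theta$ gives $\cV$ the involution
\begin{equation}\label{star}
L(u)^*=L(-\bar u)^\natural .
\end{equation}

\begin{defn}
The algebra $\cA=\calg(\Rb^{4d}_\eta)$ is generated by $\cV$ with the relations
\begin{equation}\label{RLL}
R(u-v)L_1(u)L_2(v)=L_2(v)L_1(u)R(u-v),\qquad u,v\in\Cb .
\end{equation}
\end{defn}

We let $\cR\subset\cV\otimes\cV$ be the span of these relations. For $\eta=0$ one has $\cR=\wedge^2\cV$, and $\cA$ is the algebra of polynomials on $\Theta$.

Taking the adjoint of \eqref{RLL} and applying $\natural$ in both legs gives \eqref{RLL} at $(-\bar v,-\bar u)$, with the legs exchanged. So \eqref{star} makes $\cA$ an involutive algebra.

The relations are preserved by $L(u)\mapsto f(u)\,\sigma_\mu L(u+c)\,\sigma_\nu$ for any scalar function $f$. Hence the following maps of $\Theta$ induce automorphisms of $\cA$: conjugation by the $\sigma_k$, and
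$$
h_1F(u)=\sigma_1F\big(u+\tfrac1{2d}\big),\qquad h_2F(u)=e^{\pi iu}\sigma_3F\big(u+\tfrac\tau{2d}\big).
$$
One has $h_1h_2=-e^{\pi i/2d}\,h_2h_1$, and this scalar is a primitive $n$-th root of unity. Therefore \emph{$h_1$ and $h_2$ act irreducibly on $\cV$.} The map $ih_2$ preserves the real form.

\subsection{Central elements}

The first part of the next lemma is the construction of the quantum determinant \cite{KS}.

\begin{lem}\label{det}
There are central elements $D(u)\in\cA_2$ such that
\begin{equation}\label{D}
L(u-\eta)^\natural L(u+\eta)=L(u+\eta)L(u-\eta)^\natural=D(u).
\end{equation}
Moreover
\begin{equation}\label{mixed}
L_1(u-\eta)^\natural\,R(v-u)\,L_2(v+\eta)=L_2(v+\eta)\,R(v-u)\,L_1(u-\eta)^\natural .
\end{equation}
\end{lem}

\begin{proof}
For $\eta=0$ this is clear, with $D=\det L$. Let $\eta\neq0$. By \eqref{cross}, the relation \eqref{RLL} at $(u-\eta,u+\eta)$ reads
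$$
\Pi L_1(u-\eta)L_2(u+\eta)=L_2(u+\eta)L_1(u-\eta)\Pi .
$$
Since $\Pi$ has rank one, both sides are of the form $D(u)\Pi$. Then \eqref{Pi} gives \eqref{D}.

Take the arguments $u-\eta$, $u+\eta$, $v$ in three legs. Two applications of \eqref{RLL} give $R_{13}R_{23}L_1L_2L_3=L_3L_1L_2R_{13}R_{23}$. By \eqref{Pi}, \eqref{cross} and \eqref{unit} one has $\Pi_{12}R_{13}R_{23}=-\rho(u-v+\eta)\Pi_{12}$. Multiplying on the left by $\Pi_{12}$ we get $D(u)L(v)=L(v)D(u)$ for generic $v$, hence for all $v$.

Finally \eqref{mixed} is obtained by applying $\natural_1$ to \eqref{RLL} at $(u-\eta,v+\eta)$ and using \eqref{cross}.
\end{proof}

As a function of $u$, $D(u)$ is a theta function of order $2d$ whose multipliers are those of $\vt_1(u)^{2d}$. So the $D(u)$ span a space of dimension at most $2d$. We call its elements the central quadratic forms.

\subsection{The Sklyanin algebra and products}\label{products}

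We write $\cA^{(1)}$ for the algebra obtained when $d=1$. In that case
$$
L(u)=i\sum_\mu\vt_{\mu+1}(u)\,x_\mu\,\sigma_\mu,\qquad x_\mu^*=x_\mu .
$$
By \cite{S1}, the relations \eqref{RLL} are the Sklyanin relations for $S_\mu=\vt_{\mu+1}(\eta)x_\mu$. In terms of the $x_\mu$ they are six relations
\begin{equation}\label{skl}
[x_\mu,x_\nu]=i\eta\,b_{\mu\nu}(\eta)\,[x_\alpha,x_\beta]_+,\qquad\{\mu,\nu,\alpha,\beta\}=\{0,1,2,3\},
\end{equation}
where the $b_{\mu\nu}$ are real, analytic and nowhere zero. For irrational $\eta$ the center of $\cA^{(1)}$ is generated by the $D(u)$ \cite{LS}.

Let $L^{(1)},\dots,L^{(d)}$ be the matrices of $d$ commuting copies of $\cA^{(1)}$, and let $u_1+\dots+u_d=0$. The product
\begin{equation}\label{coprod}
L^{(1)}(u-u_1)\cdots L^{(d)}(u-u_d)
\end{equation}
has the multipliers of $\Theta$ and satisfies \eqref{RLL}, since $R$ can be moved through the factors one at a time. It therefore defines a morphism $\cA\to(\cA^{(1)})^{\otimes d}$. This morphism sends $D(u)$ to $\prod D^{(i)}(u-u_i)$. It preserves the involutions when the $u_i$ are imaginary.

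\section{The map from noncommutative tori to $\Rb^{4d}_\eta$}\label{tori}

\subsection{Difference operators}

Let $Wf(z)W^{-1}=f(z+\eta)$ and $(k_0,k_1,k_2,k_3)=(\vt_1,\vt_2,i\vt_3,\vt_4)$. Sklyanin \cite{S2} proved that for every $m\in\Cb$ the operators
\begin{equation}\label{X}
X_\mu(m)=\frac1{\vt_1(2z)}\Big(k_\mu(2z+\eta-m)\,W-k_\mu(-2z+\eta-m)\,W^{-1}\Big)
\end{equation}
satisfy the relations of $\cA^{(1)}$. For $a=c-m$ and $b=c+m$ we put
$$
\ell(u;a,b)=i\sum_\mu\vt_{\mu+1}(u-c)\,X_\mu(m)\,\sigma_\mu .
$$
Let $\phi$ and $\phi^\perp$ be the column and the row vector defined in the appendix. By \eqref{A2},
\begin{equation}\label{fact}
\ell(u;a,b)=\frac i{\vt_1(2z)}\sum_{\eps=\pm1}\eps\;\phi\Big(\frac{u-\eta-a}2-\eps z\Big)\,W^\eps\,\phi^\perp\Big(\frac{u-\eta-b}2+\eps z\Big).
\end{equation}

\begin{lem}
One has $\ell(u-\eta)^\natural\ell(u+\eta)=-4\,\vt_1(u-a)\,\vt_1(u-b)$.
\end{lem}

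\begin{proof}
Let $A=(u-a)/2$ and $B=(u-b)/2$. By \eqref{A3},
$$
\ell(u-\eta)^\natural=\frac{-i}{\vt_1(2z)}\sum_\eps\eps\,\phi(B+\eps z)\,W^\eps\,\phi^\perp(A-\eps z).
$$
In the product with $\ell(u+\eta)$ only opposite signs contribute, again by \eqref{A3}. The result is
$$
\frac{2\vt_1(2A)}{\vt_1(2z)}\sum_\eps\eps\,\phi(B+\eps z)\phi^\perp(B-\eps z).
$$
The sum is of the form $M+M^\natural$, so it is the scalar $\phi^\perp(B-z)\phi(B+z)=-2\vt_1(2B)\vt_1(2z)$.
\end{proof}

We now take $d$ copies $(z_i,W_i)$ of these variables and the parameter space
$$
Y=\Big\{(\lambda,w)\in\Cb^*\times\Cb^{2d}\;;\;\sum w_a=0\Big\},\qquad w_{2i-1}=u_i-m_i,\quad w_{2i}=u_i+m_i .
$$
Let $C$ be the algebra of holomorphic functions of $(z,\lambda,w)$ which are $1$-periodic in each $z_i$, on the domain $0<\mathrm{Im}\,z_i<|\tau|/2$. Let $\cT=C\rtimes\Zb^d$ be its algebraic cross product by the $W_i$. By \S\ref{products} there is a morphism $\theta:\cA\to\cT$ with
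\begin{align}
\theta(L(u))&=\lambda\;\ell_1(u;w_1,w_2)\cdots\ell_d(u;w_{2d-1},w_{2d}),\label{theta}\\
\theta(D(u))&=(-4)^d\,\lambda^2\prod_{a=1}^{2d}\vt_1(u-w_a).\label{thetaD}
\end{align}
In particular the central quadratic forms make up a space of dimension exactly $2d$.

\subsection{The classical map}

For $\eta=0$ the morphism $\theta$ is the pullback by a holomorphic map $\Psi(\lambda,w,z,W)\in\Theta$ between manifolds of dimension $n$.

\begin{lem}\label{etale}
The map $\Psi$ is a local isomorphism wherever the $w_a$ are distinct modulo $\Lambda$.
\end{lem}

\begin{proof}
Let a dot denote the derivative along a tangent vector annihilated by $d\Psi$. Since $\det\Psi$ is given by \eqref{thetaD} and has simple zeros, we get $\dot w=0$ and $\dot\lambda=0$.

Write $\Psi=\ell_1G$. Then $M=\ell_1^{-1}\dot\ell_1=-\dot GG^{-1}$ is entire, because the two expressions have no pole in common. It satisfies $M(u+1)=\sigma_1M(u)\sigma_1$ and $M(u+\tau)=\sigma_3M(u)\sigma_3$. So it is bounded, hence constant, hence scalar. Its trace is zero since $\det\ell_1$ is stationary. Thus $\dot\ell_1=0$, and by induction all $\dot\ell_i$ vanish.

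It remains to treat one factor. Put $y_\pm=\pm2z-m$. The functions $k_\mu(2\zeta)$ form a basis of the theta functions of order $4$, with zeros adding up to $0$ modulo $\Lambda$. No such function has double zeros at both points $\zeta=y_\pm/2$, because $2z\notin\Lambda$ and $2m\notin\Lambda$. So the four vectors $k(y_\pm)$, $k'(y_\pm)$ are independent. Differentiating \eqref{X} now gives $\dot z=0$ and $\dot W=0$.
\end{proof}

\begin{prop}\label{flat}
Let $j\ge0$. For $\eta$ near $0$, and for all $\eta$ outside a discrete set, $\theta$ is injective on $\cA_j$ and $\dim\cA_j=\dim S^j\cV$. In particular $\cR$ varies analytically with $\eta$ near $0$.
\end{prop}

\begin{proof}
Consider the rank of $\theta:\cV^{\otimes j}\to\cT$ and the dimension of the space of relations of degree $j$. Both are ranks of families of vectors which are analytic in $\eta$. Their sum is at most $n^j$. For $\eta=0$ the first is $\dim S^j\cV$ by Lemma \ref{etale}, and the sum is $n^j$. By semicontinuity both keep their value at $0$ outside a discrete set not containing $0$.
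\end{proof}

\section{The noncommutative spheres $S^{4d-1}_\eta\subset\Rb^{4d}_\eta$}\label{spheres}

We fix weights $p_1,\dots,p_d>0$ and imaginary numbers $v_1,\dots,v_d$, distinct modulo $\tau$, with $\sum v_a\notin\frac\tau2\Zb$.

\begin{defn}
We let $Q=\sum_ap_aD(v_a)$ and $\calg(S^{4d-1}_\eta)=\cA/(Q-1)$.
\end{defn}

Together with $\tau$ and $\eta$, and up to the scale of $Q$, this makes $2d+1$ real parameters. By \eqref{star} and \eqref{D},
\begin{equation}\label{scale}
L(v_a+\eta)^*L(v_a+\eta)=L(v_a+\eta)L(v_a+\eta)^*=D(v_a).
\end{equation}
The entries of the $d$ matrices $L(v_a+\eta)$ form a basis of $\cV$. Indeed, a nonzero component of $F\in\Theta$ can vanish at all the points $v_a+\eta$ only if $d\eta+\sum v_a\in\frac12\Lambda$, and this is excluded. Two consequences follow. The generators are bounded in every $*$-representation of the sphere, locally uniformly in $\eta$. For $\eta=0$, $Q$ is positive definite on the real points of $\Theta$, and one gets the ordinary sphere $S^{4d-1}$.

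\subsection{The unitary $U$}

Let $H=(\Cb^2)^{\otimes d}$. Let $U_a$ be $L(v_a+\eta)$ acting in the $a$-th leg of $H$, and put
$$
r_{ab}=\rho(v_a-v_b)^{-1/2}R_{ab}(v_a-v_b).
$$
The $r_{ab}$ are unitary and analytic in $\eta$, and $r_{ba}=r_{ab}^{-1}$. By \eqref{RLL} and \eqref{mixed},
\begin{equation}\label{exch}
r_{ab}U_aU_b=U_bU_ar_{ab},\qquad U_a^*\,r_{ba}\,U_b=U_b\,r_{ba}\,U_a^* .
\end{equation}
Given two orderings $\pi,\pi'$ of $\{1,\dots,d\}$, pass from $\pi$ to $\pi'$ by exchanging neighbours, and let an exchange $ab\to ba$ act on $H$ by $r_{ab}$. By \eqref{YB} the composite $r(\pi',\pi)$ does not depend on the path.

For each subset $I\subset\{1,\dots,d\}$ take a copy $\cS_I$ of $H$, and choose an ordering $\pi_I$ in which the elements of $I$ come last. For $a\notin I$ define
$$
B_a=r(\pi_{I\cup a},\pi)\;U_a\;r(\pi,\pi_I)\ \in\ \mathrm{Hom}(\cS_I,\cS_{I\cup a})\otimes\cV,
$$
where $\pi$ is any ordering in which $I$ comes last and is immediately preceded by $a$. The choice of $\pi$ does not matter, because $U_a$ commutes with $r_{bc}$ for $b,c\ne a$.

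\begin{lem}\label{cube}
One has $B_a^*B_a=B_aB_a^*=D(v_a)$. For $a\ne b$ one has $B_aB_b=B_bB_a$ and $B_a^*B_b=B_bB_a^*$, whenever these products are defined.
\end{lem}

\begin{proof}
The first statement is \eqref{scale}. For the others let $a,b\notin I$. Let $\pi$ be an ordering which ends with $a,b,I$, and let $\pi'$ be obtained from it by exchanging $a$ and $b$.

On $\cS_I$, remove the outer factors $r(\pi_{I\cup a\cup b},\pi')$ and $r(\pi,\pi_I)$. Then $B_aB_b$ becomes $r_{ab}U_aU_b$ and $B_bB_a$ becomes $U_bU_ar_{ab}$.

On $\cS_{I\cup a}$, remove $r(\pi_{I\cup b},\pi)$ and $r(\pi',\pi_{I\cup a})$. Then $B_a^*B_b$ becomes $U_a^*r_{ba}U_b$ and $B_bB_a^*$ becomes $U_br_{ba}U_a^*$.

In both cases we conclude by \eqref{exch}.
\end{proof}

Let $\cS=\bigoplus_I\cS_I=\cS^+\oplus\cS^-$, graded by the parity of $|I|$. Define $\partial$ on $\cS_I$ by
$$
\partial=\sum_{a\notin I}(-1)^{\#\{b\in I\,;\,b<a\}}\sqrt{p_a}\,B_a .
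$$
By Lemma \ref{cube}, $\partial^2=0$ and $\partial\partial^*+\partial^*\partial=Q$. Thus
\begin{equation}\label{Gamma}
\Gamma=\partial+\partial^*=\begin{pmatrix}0&U\\U^*&0\end{pmatrix}\qquad\text{satisfies}\qquad\Gamma^2=Q .
\end{equation}
The matrix $U$ has size $2^{2d-1}$ and is unitary over $\calg(S^{4d-1}_\eta)$. Its entries and their adjoints span $\cV$. For $d=1$ it is $L(v_1+\eta)^*$, the unitary of a $3$-sphere of \cite{CDV2}.

\subsection{The equations $\ch_{k+1/2}(U)=0$}

Let $x_1,\dots,x_n$ be a hermitian basis of $\cV$ and write $\Gamma=\sum\gamma^\mu\otimes x_\mu$. The $\gamma^\mu$ are odd endomorphisms of $\cS$, analytic in $\eta$. With $\Str$ the supertrace, \eqref{ch} becomes
\begin{equation}\label{chstr}
\ch_{k+\frac12}(U)=\sum\Str(\gamma^{\mu_1}\cdots\gamma^{\mu_{2k+2}})\;x_{\mu_1}\otimes\dots\otimes x_{\mu_{2k+2}} .
\end{equation}
Let $\cA^!=T(\cV^*)/(\cR^\perp)$ be the dual quadratic algebra. By \eqref{Gamma},
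\begin{equation}\label{cliff}
\sum\xi_{\mu\nu}\gamma^\mu\gamma^\nu=\xi(Q)\qquad\forall\,\xi\in\cR^\perp .
\end{equation}
Let $\cF_j\subset\mathrm{End}\,\cS$ be the span of the products of at most $j$ of the $\gamma^\mu$. By \eqref{cliff} the associated graded algebra $\mathrm{gr}\,\cF$ is a quotient of $\cA^!$.

\begin{lem}\label{frob}
For $\eta$ near $0$ the following hold.
\begin{enumerate}
\item[a)] One has $\cF_n=\mathrm{End}\,\cS$ and $\cA^!\simeq\mathrm{gr}\,\cF$. This is a Frobenius algebra with Hilbert series $(1+t)^n$.
\item[b)] One has $ba=-ab$ for $a\in\cA^!_1$ and $b\in\cA^!_{n-1}$.
\item[c)] The kernel of $\Str$ is $\cF_{n-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
a) For $\eta=0$, \eqref{cliff} presents the Clifford algebra of a nondegenerate form in dimension $n$. It is simple, of dimension $2^n=(\dim\cS)^2$. So the ordered monomials in the $\gamma^\mu$ without repetition form a basis of $\mathrm{End}\,\cS$, and this persists for small $\eta$.

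By Proposition \ref{flat}, $\cR^\perp$ is close to $S^2\cV^*$. Hence $\dim\cA^!_j\le\binom nj$ for $j\le n+1$. It follows that $\dim\cA^!\le2^n$, and the surjection onto $\mathrm{gr}\,\cF$ is bijective. The pairings $\cA^!_j\times\cA^!_{n-j}\to\cA^!_n$ are perfect for $\eta=0$, hence for small $\eta$.

b) Define $\nu\in GL(\cA^!_1)$ by $ba=-\nu(a)b$. It commutes with all graded automorphisms, in particular with $h_1$ and $h_2$. So it is a scalar. Rotating a nonzero product of $n$ generators $n$ times gives $\nu^n=1$. Since $\nu$ is continuous in $\eta$ and equals $1$ for $\eta=0$, we get $\nu=1$.

c) Let $\varphi$ be a linear form on $\mathrm{End}\,\cS$ with kernel $\cF_{n-1}$. Since $n$ is even, all odd elements lie in $\cF_{n-1}$. So $\varphi$ vanishes on the commutator of $\gamma^\mu$ with an even element. By b) it vanishes on the anticommutator of $\gamma^\mu$ with an odd element. The $\gamma^\mu$ generate $\mathrm{End}\,\cS$, so $\varphi$ vanishes on all graded commutators. It is therefore a multiple of $\Str$.
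\end{proof}

\begin{thm}\label{sphere}
For every $\eta$ the unitary $U\in M_{2^{2d-1}}(\calg(S^{4d-1}_\eta))$ satisfies
$$
\ch_{k+\frac12}(U)=0\qquad\forall\,k<2d-1 .
$$
The top component $\bc=\ch_{2d-\frac12}(U)$ is a Hochschild cycle. Its class is nonzero for all $\eta$ outside a discrete set.
\end{thm}

\begin{proof}
The coefficients in \eqref{chstr} are analytic in $\eta$. For $2k+2<n$ they vanish near $\eta=0$ by Lemma \ref{frob}, so they vanish identically.

View $\bc$ as an element of $\cV^{\otimes n}$. By \eqref{cliff}, contracting two adjacent factors of $\bc$ with $\xi\in\cR^\perp$ gives a multiple of the preceding component, which is zero. Thus
\begin{equation}\label{super}
\bc\in\bigcap_j\cV^{\otimes j}\otimes\cR\otimes\cV^{\otimes(n-2-j)} .
\end{equation}
Moreover $\bc$ changes sign under the cyclic permutation of its factors. It follows that both $\bc$ and $1\otimes\bc$ are Hochschild cycles of $\cA$. The last assertion will follow from Theorem \ref{vol}.
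\end{proof}

For small $\eta$ the space in \eqref{super} is the line dual to $\cA^!_n$, and $\bc$ spans it. For $\eta=0$, $\bc$ is a nonzero antisymmetric tensor.

\begin{prop}\label{CY}
For $\eta$ outside a countable set, $\theta$ is injective and $\cA$ is a Koszul Calabi--Yau algebra of dimension $n$, with Hilbert series $(1-t)^{-n}$ and fundamental class $1\otimes\bc$.
\end{prop}

\begin{proof}
Injectivity and the Hilbert series are given by Proposition \ref{flat}. In each degree, the Koszul complex of $\cA$ is near $\eta=0$ a complex of analytic vector bundles, by Proposition \ref{flat} and Lemma \ref{frob}. It is exact at $0$ in positive degrees, hence exact near $0$.

Exactness in a given degree, and the Frobenius property of $\cA^!$, are conditions on the ranks of matrices which are analytic in $\eta$. So they hold outside a discrete set. A Koszul algebra whose dual is Frobenius with a cyclically antisymmetric top form $\bc$ of even degree is Calabi--Yau, with fundamental class $1\otimes\bc$ \cite{BSW,VdB}.
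\end{proof}

\section{The covering of $S^{4d-1}_\eta$ by a nilmanifold}\label{covering}

Let $C^\infty(\Tb^2_\eta)$ be the smooth cross product generated by the functions of $s\in\Rb/\Zb$ and a unitary $V$, with $Vf(s)V^*=f(s+\eta)$. Let $\beta$ be the automorphism which fixes the functions and sends $V$ to $e^{-4\pi i(2s+\eta)}V$. The nilmanifold $N_\eta$ of \cite[\S11]{CDV2} is the mapping torus of $\beta$. Its algebra consists of the smooth maps $a:\Rb\to C^\infty(\Tb^2_\eta)$ with $a(t+2|\tau|)=\beta(a(t))$.

Let $\Tb^{d-1}$ be the quotient of $\{u\in(i\Rb)^d\,;\,\sum u_i=0\}$ by the translations with entries in $2\tau\Zb$. We put
$$
\mathfrak N_\eta=N_\eta\times\dots\times N_\eta\times\Tb^{d-1}\qquad(d\text{ factors }N_\eta).
$$
This is a closed noncommutative nilmanifold of dimension $4d-1$. The variables $t_i$ and $u_i$ are central and range over a torus $\Tb^{2d-1}$.

In \eqref{X} we set $z=s+\tau/4$, $m=\frac12-it$ and $W=e^{\pi i(\eta-m)}V$, and we conjugate by the positive function $\vt_4(2s)^{1/2}$. By \eqref{A1}, $X_\mu(m)$ becomes
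\begin{equation}\label{Xreal}
\vt_4(2s)^{-1/2}\Big(\tilde k_\mu(2s+\eta+it)\,V+V^*\,\overline{\tilde k_\mu(2s+\eta+it)}\Big)\vt_4(2s)^{-1/2},
\end{equation}
with $\tilde k=(\vt_3,-i\vt_4,\vt_1,-\vt_2)$. These elements are self-adjoint. Up to the choice of a square root of $\vt_4(2s)$, they are those of \cite[\S10.4]{CDV2}.

Make this substitution in each factor of \eqref{theta}, with imaginary $u_i$ and with $\lambda>0$. Then $\theta$ becomes a $*$-homomorphism. By \eqref{thetaD}, $\theta(Q)$ is a sum, with positive coefficients, of products of values of $\vt_2$ on the imaginary axis. So it is positive. We let $\tilde\theta$ be the $*$-homomorphism obtained by choosing $\lambda$ so that $\theta(Q)=1$.

\begin{thm}\label{cover}
The map $\tilde\theta$ is a unital $*$-homomorphism
$$
\calg(S^{4d-1}_\eta)\longrightarrow C^\infty(\mathfrak N_\eta).
$$
It is injective for $\eta$ outside a countable set. For such $\eta$, $\calg(S^{4d-1}_\eta)$ therefore embeds in its enveloping $C^*$-algebra.
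\end{thm}

\begin{proof}
All four theta functions satisfy $\vt(y+2\tau)=e^{-4\pi i(\tau+y)}\vt(y)$. So replacing $t$ by $t+2|\tau|$ in \eqref{Xreal} amounts to applying $\beta$ and multiplying by a positive scalar. Replacing $(u_i,u_j)$ by $(u_i+2\tau,u_j-2\tau)$ multiplies \eqref{theta} by $e^{-8\pi i\tau+4\pi i(u_j-u_i)}$, which is positive. These scalars disappear in the normalization. Hence $\tilde\theta$ takes its values in $C^\infty(\mathfrak N_\eta)$.

Every element of $\cA/(Q-1)$ is represented by a sum $P_0+P_1$ of homogeneous elements of even and of odd degree. Their images involve respectively even and odd powers of $V_1$. So if the image of the sum vanishes, then $\tilde\theta(P_0)=\tilde\theta(P_1)=0$. By homogeneity and analytic continuation, $\theta(P_0)=\theta(P_1)=0$ in $\cT$. We conclude by Proposition \ref{CY}.
\end{proof}

\section{The Jacobian of the covering}\label{jacobian}

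\subsection{The calculus}

We allow the algebra $\cT=C\rtimes\Zb^d$ to be modified in two ways. We may shrink $Y$ to an open subset and the domain of the $z_i$ to a product of horizontal strips. We may also replace $\Zb^d$ by a subgroup $G$ of finite index. The formula
$$
\chi\Big(\sum f_kW^k\Big)=\int f_0\;dz_1\cdots dz_d,
$$
where each $z_i$ runs over a horizontal circle, defines a trace on $\cT$. Its values are functions on $Y$. By Cauchy's theorem it does not depend on the heights of the circles.

Let $y_1,\dots,y_{2d}$ be local coordinates on $Y$, and let $N_i(fW^k)=k_ifW^k$. Let $\delta_1,\dots,\delta_n$ be the derivations $\partial_{y_j}$, $\partial_{z_i}$, $N_i$, in this order. To a morphism $f:\cA\to\cT$ we attach the holomorphic form of top degree
\begin{equation}\label{omega}
\omega(f)=\sum\bc^{\mu_1\dots\mu_n}\,\chi\big(\delta_1f(x_{\mu_1})\cdots\delta_nf(x_{\mu_n})\big)\;dy_1\wedge\dots\wedge dy_{2d}.
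\end{equation}
Its coefficient is the pairing, through $\chi$, of the cycle $f_*(1\otimes\bc)$ with the class $\delta_1\cup\dots\cup\delta_n\in HH^n(\cT,\cT)$.

A \emph{gauge transformation} is an automorphism $\alpha$ of $\cT$ which fixes $C$ and satisfies $\alpha(W^k)=g_kW^k$ with $g_k\in C^\times$. Conjugation by an element of $C^\times$ is an example. So is the passage from \eqref{X} to \eqref{Xreal}.

\begin{lem}\label{gauge}
The form $\omega(f)$ does not depend on the coordinates $y_j$, and the coefficient in \eqref{omega} is antisymmetric in the $\delta_j$. One has $\omega(\alpha\circ f)=\omega(f)$ for every gauge transformation $\alpha$.
\end{lem}

\begin{proof}
The cup product on $HH^*(\cT,\cT)$ is graded commutative and linear over the center. This gives the first two assertions.

A group cochain $\xi\in C^p(G,C)$ defines the Hochschild cochain
$$
(f_1W^{k^1},\dots,f_pW^{k^p})\mapsto\xi(k^1,\dots,k^p)\;f_1W^{k^1}\cdots f_pW^{k^p}.
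$$
This assignment respects coboundaries and cup products. The $N_i$ come from group $1$-cocycles in this way.

The automorphism $\alpha$ preserves $\chi$ and commutes with the $N_i$. If $\delta$ is one of the $\partial_{y_j}$ or $\partial_{z_i}$, then $\alpha^{-1}\delta\alpha=\delta+\delta'$, where $\delta'$ comes from the $1$-cocycle $k\mapsto\delta g_k/g_k$. The class $\delta'\cup N_1\cup\dots\cup N_d$ comes from $H^{d+1}(G,C)$, which is zero since $G\simeq\Zb^d$. So conjugation by $\alpha$ does not change $\delta_1\cup\dots\cup\delta_n$.
\end{proof}

We put $\omega=\omega(\theta)$. For a biholomorphic map $g$ of $Y$ one has $g^*\omega=\omega(g^*\theta)$, by the lemma.

\subsection{The affine Weyl group symmetry}

In this subsection $\eta$ is small and irrational, and is such that Proposition \ref{CY} holds for $\cA^{(1)}$. These values are dense in a neighbourhood of $0$.

\begin{lem}\label{trans}
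Let $\varpi\in\{1,\tau\}$. The translation $(w_1,w_{2d})\mapsto(w_1-\varpi,w_{2d}+\varpi)$ lifts to a map $g$ of $Y$ which preserves $\omega$ and all the functions $\theta(D(u))$.
\end{lem}

\begin{proof}
In \eqref{theta}, $w_1$ occurs only in the leftmost vector $\phi$ of \eqref{fact}, and $w_{2d}$ only in the rightmost vector $\phi^\perp$. We use \eqref{A4}.

For $\varpi=1$ the matrix $\theta(L)$ becomes $-\sigma_1\theta(L)\sigma_1$.

For $\varpi=\tau$ it is conjugated by $\sigma_3$ and multiplied by a nowhere vanishing function of $w$, since the dependence on $u$ cancels. In addition a factor $e^{2\pi i\eps z_1}$ appears next to $W_1^\eps$, and a factor $e^{2\pi i\eps z_d}$ next to $W_d^\eps$. The gauge transformation $W\mapsto e^{\pi i\eta}e^{2\pi iz}W$ sends $W^\eps$ to $e^{\pi i\eta}e^{2\pi i\eps z}W^\eps$ for both signs. So, up to a constant, these factors are produced by a gauge transformation.

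We absorb the scalar factors in $\lambda$. This gives a lift $g$ with $g^*\theta=\alpha\circ\theta\circ\mathrm{Ad}\,\sigma_k$, for a gauge transformation $\alpha$. The automorphism $\mathrm{Ad}\,\sigma_k$ fixes $D(u)$. It multiplies $\bc$ by a sign which is continuous in $\eta$. For $\eta=0$ this sign is the determinant of $\mathrm{Ad}\,\sigma_k$ on $\cV$, namely $(-1)^{2d}=1$. We conclude by Lemma \ref{gauge}.
\end{proof}

\begin{lem}\label{even}
The form $\omega$ is invariant under the exchange of $w_{2i}$ and $w_{2i+1}$, for $1\le i<d$.
\end{lem}

\begin{proof}
Let $e=(w_{2i+1}-w_{2i})/2$. Expand \eqref{theta} using \eqref{fact}. The two parameters occur only in the scalar product of the vector $\phi^\perp$ of $\ell_i$ with the vector $\phi$ of $\ell_{i+1}$. By \eqref{A3} this product is
$$
2\,\vt_1\Big(u-\eta-\frac{w_{2i}+w_{2i+1}}2+\eps z_i-\eps'z_{i+1}\Big)\;\vt_1(e+\eps z_i+\eps'z_{i+1}).
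$$
It stands between $W_i^\eps$ and $W_{i+1}^{\eps'}$. So the exchange only replaces $e$ by $-e$ in
\begin{equation}\label{link}
\vt_1(e+\eta+\eps z_i+\eps'z_{i+1})\;W_i^\eps W_{i+1}^{\eps'} .
\end{equation}

The image of $\theta$ lies in the cross product by the subgroup $G$ where $k_i+k_{i+1}$ is even. Define $\alpha$ on this cross product by fixing $C$ and the other $W_j$, and by
$$
\alpha(W_iW_{i+1}^{\pm1})=\gamma(z_i\pm z_{i+1})\,W_iW_{i+1}^{\pm1},\qquad\gamma(x)=\frac{\vt_1(x+\eta-e)}{\vt_1(x+\eta+e)} .
$$
The two images commute, since each of the two operators fixes the argument of the other function. Take thin strips at distinct heights for $z_i$ and $z_{i+1}$, and take $\mathrm{Im}\,e$ small. Then $\gamma(z_i\pm z_{i+1})$ is invertible in $C$, and $\alpha$ is a gauge transformation.

For $\eps=1$ it is clear that $\alpha$ replaces $e$ by $-e$ in \eqref{link}. For $\eps=-1$ the same follows from
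$$
\gamma(x-2\eta)^{-1}=\frac{\vt_1(-e+\eta-x)}{\vt_1(e+\eta-x)} .
$$
Lemma \ref{gauge} gives the invariance for small $\mathrm{Im}\,e$, and analytic continuation gives it everywhere.
\end{proof}

\begin{lem}\label{odd}
The form $\omega$ is invariant under the exchange of $w_{2i-1}$ and $w_{2i}$, that is under $m_i\mapsto-m_i$.
\end{lem}

\begin{proof}
Let first $d=1$. Put $\varepsilon=(1,-1,-1,-1)$. By \eqref{skl} the map $x_\mu\mapsto\varepsilon_\mu x_\mu$ extends to an antiautomorphism of $\cA^{(1)}$. Hence this map, combined with the reversal of the four factors, multiplies $\bc$ by a sign. The sign is $-1$ for $\eta=0$, and so for small $\eta$.

Let $a\mapsto a^T$ be the antiautomorphism of $\cT$ which fixes $C$ and inverts $W$. It preserves $\chi$. It commutes with $\partial_\lambda$, $\partial_m$, $\partial_z$ and anticommutes with $N$. Since $k_0$ is odd and the other $k_\mu$ are even, \eqref{X} gives
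$$
X_\mu(m)^T=\varepsilon_\mu\,\vt_1(2z)\,X_\mu(-m)\,\vt_1(2z)^{-1}.
$$
Apply $T$ inside the trace in \eqref{omega}. One sign comes from $\bc$ and one from $N$, and the reversal of four derivations is an even permutation. So $\omega=\omega(\theta')$, where $\theta'$ is obtained from $\theta$ by the substitution $m\mapsto-m$ followed by conjugation by $\vt_1(2z)$. By Lemma \ref{gauge}, $\omega$ is invariant.

For general $d$ we isolate the $i$-th factor. Let $\cT'$ be the cross product built on the other pairs $(z_j,W_j)$, on the other $m_j$, and on all the $u_j$. By \eqref{coprod}, $\theta$ factors as
$$
\cA\longrightarrow\cA^{(1)}\otimes\cT'\xrightarrow{\ \theta_1\otimes1\ }\cT,\qquad\theta_1(x_\mu)=\lambda X_\mu(m_i).
$$
Four of the derivations, namely $\partial_\lambda,\partial_{m_i},\partial_{z_i},N_i$, act on the first factor. The others act on the second.

By the K\"unneth theorem \cite[\S4.2]{Lo}, the image of $1\otimes\bc$ in $\cA^{(1)}\otimes\cT'$ is homologous to a finite sum of shuffle products $c\times c'$. Such a product pairs to zero with our cocycle unless $c$ has degree $4$. In that case the pairing is the product of the two pairings.

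Since $\cA^{(1)}$ is Calabi--Yau of dimension $4$, a class $c\in HH_4(\cA^{(1)})$ is the product of the fundamental class by a central element $Z$ \cite{VdB}. Its pairing is $\theta_1(Z)$ times the form $\omega$ of the case $d=1$. As recalled in \S\ref{products}, $Z$ is a polynomial in the $D(u)$. So $\theta_1(Z)$ is even in $m_i$ by \eqref{thetaD}, and each term of the sum is invariant.
\end{proof}

\subsection{The formula}

Let $D_0=Q,D_1,\dots,D_{2d-1}$ be a basis of the central quadratic forms, made of fixed linear combinations of the $D(u)$. Through \eqref{thetaD} we view the $D_a$ as functions on $Y$. These functions do not depend on $\eta$.

\begin{thm}\label{cone}
There is a function $\kappa(\eta)$, analytic for $|\eta|<\frac12$ and with $\kappa(0)\ne0$, such that
$$
\omega=\kappa(\eta)\;dD_0\wedge\dots\wedge dD_{2d-1}.
$$
\end{thm}

\begin{proof}
Let $\Xi=dD_0\wedge\dots\wedge dD_{2d-1}$. The map $(\lambda,w)\mapsto\theta(D)$ recovers a theta function from its zeros and a scale. So $\Xi$ vanishes exactly on the hyperplanes $w_a-w_b\in\Lambda$, and it vanishes there to first order. Both $\omega$ and $\Xi$ are homogeneous of degree $n$ in $\lambda$. Hence $J=\omega/\Xi$ is a meromorphic function of $w$, with at most simple poles along these hyperplanes.

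Take $\eta$ as in the preceding subsection. By Lemmas \ref{even} and \ref{odd}, $J$ is symmetric in the $w_a$. By Lemma \ref{trans} it is then invariant under all translations of sum zero with entries in $\Lambda$.

In particular $J$ is invariant under the reflection $(w_a,w_b)\mapsto(w_b+\varpi,w_a-\varpi)$ in the hyperplane $w_a-w_b=\varpi$, for each $\varpi\in\Lambda$. A function invariant under a reflection cannot have a simple pole along its mirror. So $J$ is holomorphic. It descends to a compact complex torus, and is therefore constant.

Since $\omega$ is analytic in $\eta$, $J$ is a constant $\kappa(\eta)$ for every $\eta$, and $\kappa$ is analytic.

Let finally $\eta=0$. The tensor $\bc$ is then antisymmetric and nonzero. So the coefficient of $\omega$ is a nonzero multiple of the mean, over the torus of the variables $(z,W)$, of the Jacobian determinant of $\Psi$. Choose real parameters as in section \ref{covering}, with the $w_a$ distinct modulo $\Lambda$. Then $\Psi$ takes real values, so its determinant in the real variables is real. By Lemma \ref{etale} it does not vanish on the torus, which is connected. Its mean is therefore nonzero.
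\end{proof}

We now return to the sphere. As in \cite[\S12]{CDV2}, we pair the image of the volume form with the fundamental class of $\mathfrak N_\eta$, multiplied by a central function $h\in C^\infty(\Tb^{2d-1})$:
$$
\tau_h(a_0,\dots,a_{n-1})=\sum_{\pi\in\mathfrak S_{n-1}}\mathrm{sgn}(\pi)\int_{\Tb^{2d-1}}h\;\chi\big(a_0\,\delta_{\pi(1)}a_1\cdots\delta_{\pi(n-1)}a_{n-1}\big).
$$
Here the $\delta_j$ are the derivatives along $\Tb^{2d-1}$, the $\partial_{s_i}$, and the $N_i$. They are defined in a local trivialization of the mapping tori. The transition maps are gauge transformations. So, by the proof of Lemma \ref{gauge}, the value of the integrand on a Hochschild cycle does not depend on the trivialization.

\begin{thm}\label{vol}
Let $R_a=D_a/Q$ for $1\le a\le2d-1$. For all $h\in C^\infty(\Tb^{2d-1})$ one has
$$
\big\langle\tilde\theta_*\,\ch_{2d-\frac12}(U),\,\tau_h\big\rangle=\mu(\eta)\int_{\Tb^{2d-1}}h\;dR_1\wedge\dots\wedge dR_{2d-1}.
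$$
The constant $\mu(\eta)$ is analytic in $\eta$ and is nonzero outside a discrete set.
\end{thm}

\begin{proof}
Near the real locus of section \ref{covering}, take as coordinates on $Y$ the function $r=\sqrt Q$ and coordinates $y'$ on the space of the $w_a$. On $\cV$ one has $\theta=r\tilde\theta$, up to a gauge transformation. The derivation $r\partial_r$ acts as the identity on $\theta(\cV)$.

Thus $\omega=r^{n-1}dr\wedge\omega'$, where $\omega'$ is the pairing of the cycle $\tilde\theta_*\bc$ with the cup product of the remaining $n-1$ derivations. On the other hand $D_0=r^2$ and $D_a=r^2R_a$, so that
$$
\Xi=2\,r^{n-1}dr\wedge dR_1\wedge\dots\wedge dR_{2d-1}.
$$
Theorem \ref{cone} gives $\omega'=2\kappa\;dR_1\wedge\dots\wedge dR_{2d-1}$. By graded commutativity, the left hand side of the statement is $(n-1)!\int h\,\omega'$, up to a fixed power of $i$.
\end{proof}

The density of $dR_1\wedge\dots\wedge dR_{2d-1}$ is a constant multiple of
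$$
Q^{-2d}\prod_{a<b}\vt_1(w_a-w_b)\qquad(\lambda=1),
$$
since the two have the same zeros and the same multipliers. So the covering is ramified exactly where two zeros of the quantum determinant meet. For $d=1$ the product reduces to $\vt_1(2m)$, which is the function found in \cite[\S10.5]{CDV2}. Theorem \ref{vol} is then the last theorem of that paper.

The form $dR_1\wedge\dots\wedge dR_{2d-1}$ is not identically zero. So the class of $\bc$ is nonzero whenever $\mu(\eta)\ne0$, and this completes the proof of Theorem \ref{sphere}.

\begin{cor}
For $\eta$ outside a countable set, $\calg(S^{4d-1}_\eta)$ has Hochschild dimension $4d-1$.
\end{cor}

\begin{proof}
The lower bound follows from the nonvanishing of the class of $\bc$. The algebra $\cA[r^{\pm1}]/(r^2-Q)$ is obtained from $\cA$ by an \'etale base change over $\Cb[Q]$. By Proposition \ref{CY} its Hochschild dimension is at most $n$. It is isomorphic to $\calg(S^{4d-1}_\eta)[r^{\pm1}]$, which gives the upper bound.
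\end{proof}

\section{The $C^*$-algebra and its classical limit}\label{cstar}

Let $P$ be a noncommutative polynomial in the $x_\mu$. We denote by $\|P\|_\eta$ the supremum of its norm over all $*$-representations of $\calg(S^{4d-1}_\eta)$.

For $\eta=0$ the image of the nilmanifold is only a part of the sphere. To reach the rest we use the discrete series of \cite{S2} (see also \cite{Ro}). Let $N\ge1$ and $0<(N+1)\eta<\frac12$. Then the operators $X_\mu(N\eta)$ preserve the $N$-dimensional space of even theta functions of order $2N-2$, and they are self-adjoint for a positive scalar product on this space.

\subsection{Spectra of families}

Fix a sequence of positive numbers $\eta_j\to0$ and a free ultrafilter. By a \emph{family} we mean a sequence of nonzero $*$-representations of the algebras $\calg(\Rb^{4d}_{\eta_j})$, defined for large $j$, in which each $D(u)$ acts by scalars that converge as $j\to\infty$.

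By \eqref{scale} the generators of a family are uniformly bounded. By Proposition \ref{flat} they commute in the ultraproduct. Their joint spectrum there is a nonempty compact set of real points $F\in\Theta$, which we call the spectrum of the family. On this set, $\det F(u)$ is the limit of $D(u)$.

\begin{lem}\label{one}
Let $d=1$. Every real $F$ whose determinant has simple zeros lies in the spectrum of a family.
\end{lem}

\begin{proof}
The zeros $\pm m$ of $\det F$ are stable under $w\mapsto-\bar w$. They avoid the imaginary axis, because a quaternion with zero determinant is zero, and the zero of $\det F$ would then be multiple. So, modulo $\Lambda$ and sign, $m$ lies in $\frac12+i\Rb$, in $]0,\frac12[$, or in $\frac\tau2+]0,\frac12[$. The $*$-automorphism $ih_2$ reduces the third case to the second.

In the first case take the representations \eqref{Xreal} on $L^2(\Rb/\Zb)$. In the second take the discrete series, with $N_j\eta_j\to m$. After a rescaling we get a family whose spectrum $K$ is contained in the level set $\Sigma=\{F'\text{ real}\,;\,\det F'=\det F\}$.

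The determinant is a combination of the $\vt_{\mu+1}(u)^2x_\mu^2$ with nonzero coefficients, and any two of the $\vt_{\mu+1}^2$ are independent. At each point of $\Sigma$ at least two coordinates are nonzero, since otherwise the zeros would be double. So $\Sigma$ is a smooth surface.

Fix $\mu$, and let $x_\nu(t)$ be the conjugate of $x_\nu$ by $e^{itx_\mu/\eta_j}$. By \eqref{skl} these operators satisfy a quadratic differential equation whose coefficients converge as $j\to\infty$. In the ultraproduct it is the Hamiltonian equation of $x_\mu$ for the bracket $\{x_\mu,x_\nu\}=2b_{\mu\nu}(0)x_\alpha x_\beta$, up to sign. By uniqueness of solutions, $x(t)$ is the image of $x$ under the classical flow. But $x(t)$ has the same joint spectrum as $x$. So $K$ is invariant under the four flows.

These flows preserve $\Sigma$, and the bracket does not vanish on $\Sigma$. Their orbits in $\Sigma$ are therefore open, and $K$ is a union of components of $\Sigma$.

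The set $\Sigma\cap\{x_\mu\ge0\ \forall\mu\}$ is connected, being convex in the variables $x_\mu^2$. So the changes of sign of the $x_\mu$ permute the components of $\Sigma$ transitively. By \eqref{skl}, changing one sign is an antiautomorphism. It fixes $D(u)$, which is a combination of the $x_\mu^2$. Composing it with the transposition of operators carries families to families. Hence $F$ lies in the spectrum of one of them.
\end{proof}

\subsection{Factorization}

\begin{lem}\label{factor}
Let $c$ be imaginary and let $F\in\Theta_k(c)$ be real, with $\det F$ having simple zeros. Then $F=F_1\cdots F_k$, where each $F_i\in\Theta_1(u_i)$ is real, the $u_i$ are imaginary, and $\sum u_i=c$.
\end{lem}

\begin{proof}
Let $k>1$. The $2k$ zeros of $\det F$ in $\Cb/\Lambda$ are permuted by $w\mapsto-\bar w$, and an even number of them are fixed. So there is a stable pair $\{w,w'\}$. We choose representatives such that $w+w'=2u_k$ is imaginary.

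Since $w-u_k\notin\frac12\Lambda$, evaluation at $w$ is an isomorphism $\Theta_1(u_k)\to M_2(\Cb)$. For $G\in\Theta_1(u_k)$ one has $G(w')=-G(w)^\natural$. Consider the conditions that $G(w)$ vanish on the line $\ker F(w)$ and that $G(w')$ vanish on the line $\ker F(w')$. They prescribe the kernel and the image of $G(w)$. So they determine $G\neq0$ up to a scalar.

These conditions are stable under the real structure, so we can take $G$ real. Then $G$ is a nonzero quaternion at generic points of the imaginary axis, and $\det G\not\equiv0$. The zeros of $\det G$ are $w$ and $w'$. There the image of $G^\natural$ is the kernel of $F$. Hence $FG^{-1}=FG^\natural/\det G$ is entire. It is a real element of $\Theta_{k-1}(c-u_k)$, and we conclude by induction.
\end{proof}

\begin{thm}\label{limit}
For every noncommutative polynomial $P$ one has
$$
\lim_{\eta\to0^+}\|P\|_\eta=\sup_{F\in S^{4d-1}}|P(F)| .
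$$
\end{thm}

\begin{proof}
It is enough to prove this along an arbitrary sequence $\eta_j$ and ultrafilter. In the ultraproduct of the enveloping $C^*$-algebras, the $x_\mu$ are commuting self-adjoint elements which satisfy the equation of the sphere $S^{4d-1}$. This gives the inequality $\le$.

The points $F\in S^{4d-1}$ whose determinant has simple zeros are dense, since they form a nonempty Zariski open set. Factor such an $F$ by Lemma \ref{factor}. By Lemma \ref{one}, each $F_i(u+u_i)$ lies in the spectrum of a family of representations of $\cA^{(1)}$. It is thus approached by joint approximate eigenvectors of the generators.

Through \eqref{coprod}, the tensor product of these families is a family of $*$-representations of $\cA$. The tensor products of the approximate eigenvectors show that $F$ lies in its spectrum. In this family $Q$ acts by scalars which tend to $Q(F)=1$. After rescaling we obtain representations of the spheres $S^{4d-1}_{\eta_j}$. Hence $\lim\|P\|_{\eta_j}\ge|P(F)|$.
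\end{proof}

\section{Appendix: theta relations}

We use the relations $\vt_2(y)=\vt_1(y+\frac12)$ and $\vt_4(y)=\vt_3(y+\frac12)$, together with
\begin{equation}\label{A1}
(\vt_1,\vt_2,\vt_3,\vt_4)\big(y+\tfrac\tau2\big)=e^{-\pi i\tau/4-\pi iy}\,(i\vt_4,\vt_3,\vt_2,i\vt_1)(y).
\end{equation}
Let $\hat\vt_3$ and $\hat\vt_4$ be the theta functions of modulus $\tau/2$, and put
$$
\phi(x)=\begin{pmatrix}\hat\vt_3(x)\\-\hat\vt_4(x)\end{pmatrix},\qquad\phi^\perp(x)=\big(\hat\vt_4(x),\,\hat\vt_3(x)\big).
$$
Multiplying the two series and separating the terms according to the parity of the sum of the indices gives
$$
\hat\vt_3(x)\hat\vt_3(x')=\vt_3(x+x')\vt_3(x-x')+\vt_2(x+x')\vt_2(x-x').
$$
Shifting $x$, $x'$, or both, by $\frac12$ gives three more identities. The four are summarized by
\begin{equation}\label{A2}
\sum_\mu\vt_{\mu+1}(u)\,k_\mu(y)\,\sigma_\mu=\phi\Big(\frac{u-y}2\Big)\,\phi^\perp\Big(\frac{u+y}2\Big).
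\end{equation}
The first of the next two formulas is the trace of \eqref{A2}, and the second is immediate:
\begin{equation}\label{A3}
\phi^\perp(x)\phi(x')=2\,\vt_1(x+x')\,\vt_1(x-x'),\qquad\big(\phi(x)\phi^\perp(x')\big)^\natural=-\phi(x')\phi^\perp(x).
\end{equation}
Finally,
\begin{equation}\label{A4}
\begin{aligned}
\phi(x+\tfrac12)&=-\sigma_1\phi(x),&\phi(x+\tfrac\tau2)&=e^{-\pi i\tau/2-2\pi ix}\,\sigma_3\phi(x),\\
\phi^\perp(x-\tfrac12)&=\phi^\perp(x)\sigma_1,\qquad&\phi^\perp(x-\tfrac\tau2)&=-e^{-\pi i\tau/2+2\pi ix}\,\phi^\perp(x)\sigma_3 .
\end{aligned}
\end{equation}

\end{document}
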